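\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SDP}{\mathbb{S}_{+}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\size}[1]{\left| #1 \right|}
\newcommand{\sprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\sxc}{sxc}
\DeclareMathOperator{\agr}{agr}
\newcommand{\psdrk}{\operatorname{rk}_{\mathrm{psd}}}

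\title{Voronoi cells of lattices have no small approximate lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Voronoi cell of a lattice cannot in general be
approximated by a small linear or semidefinite program, even within a
polynomial factor. For every \(\varepsilon > 0\) and all large \(n\) we
give an explicit \(n\)-dimensional lattice for which every approximation
of the Voronoi cell within a factor of \(n^{1/4-\varepsilon}\) needs size
at least \(2^{n^{\varepsilon/10}}\). The bound is unconditional, and the
program may depend on the lattice in an arbitrary way. Earlier lower
bounds for Voronoi cells concerned exact formulations.

The proof reduces from the agreement matrix of two cosets of a
Reed--Solomon code, whose positive semidefinite rank we bound using only
bounded independence.
\end{abstract}

\section{Introduction}
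\label{sec:introduction}

The Voronoi cell of a lattice \(\Lambda \subseteq \R^{n}\) consists of the
points for which the origin is a closest lattice point. It encodes the
closest vector problem of \(\Lambda\), and it is the data structure behind
the deterministic single-exponential algorithm of Micciancio and Voulgaris
\cite{MV13}. The cell can have \(2(2^{n}-1)\) facets, which has prompted a
search for more compact descriptions \cite{HRS20}. A natural candidate is a
\emph{lift}, that is, a small linear or semidefinite program whose feasible
region projects onto the cell.

Schymura, Seidel, and Weltge \cite{SSW23} showed that small \emph{exact}
lifts do not always exist. This leaves open whether the cell can be
\emph{approximated} by small programs. Such a possibility is not
far-fetched. The matching polytope has no small exact linear lift
\cite{Rothvoss17}, yet it has polynomial-size approximations of every fixed
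accuracy. Moreover, the Voronoi cell of a lattice that is good for both
packing and covering is within a constant factor of a ball, however many
facets it has.

We answer the question in the negative, and the loss is a fixed power of
the dimension. Below, \(\sxc(K)\) is the smallest size of a semidefinite
lift of \(K\). It is also a lower bound on the number of inequalities in
any linear lift.

\begin{theorem}
  \label{thm:main}
  For every \(0 < \varepsilon < 1/4\) and every large enough \(n\) there is
  an explicit lattice \(\Lambda \subseteq \Z^{n}\) of rank \(n\) such that
  every convex set \(K\) with
  \[
    \Vor(\Lambda) \subseteq K \subseteq n^{1/4-\varepsilon} \Vor(\Lambda)
  \]
  satisfies \(\sxc(K) \geq 2^{n^{\varepsilon/10}}\).
\end{theorem}

Every centrally symmetric convex body is within a factor of \(\sqrt{n}\) of
an ellipsoid \cite{John48}. Hence the best factor that polynomial-size
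programs achieve for all Voronoi cells is \(n^{\Theta(1)}\). We do not
determine the exponent, which we place between \(1/4\) and \(1/2\).

\subsection*{Related Work}

The closest earlier work is \cite{SSW23}. It gives lattices whose Voronoi
cells need exact linear lifts of size \(2^{\Omega(n/\log n)}\), small lifts
for root lattices and their duals, and analogous results for semidefinite
lifts. The link between lifts and matrix factorizations is due to
Yannakakis \cite{Yannakakis91}. It was extended to semidefinite programs in
\cite{FMPTW15,GPT13} and to approximations in \cite{BFPS15}.

Superpolynomial lower bounds for general semidefinite relaxations start
with Lee, Raghavendra, and Steurer \cite{LRS15}, and were recently made
nearly exponential by Kothari and Lin \cite{KL26}. We use an idea of
\cite{KL26} in an essential way: their recursive splitting of a smoothed
positive semidefinite function into squares and a variance term is our
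Lemma~\ref{lem:smoothing}. The preprint \cite{BI26} obtains exponential
lower bounds for shifted Hamming distance matrices from bounded
independence. Our Theorem~\ref{thm:agreement} is a statement of the same
kind, and we claim no priority for that principle.

Our lattices are bivariate relatives of the Reed--Solomon lattices of
Bennett and Peikert \cite{BP23}. Moment conditions that are satisfied by
graphs of low-degree polynomials also drive recent hardness proofs for
lattice problems, see e.g.\ \cite{HS26,KuLu26}. Those results concern
running time, whereas ours concerns the shape of the Voronoi cell and needs
no complexity assumption.

\subsection*{Contribution}

\begin{description}[leftmargin=1em, font=\normalfont\itshape]
\item[Polynomial inapproximability of Voronoi cells.]
  We prove a tradeoff between approximation factor and size
  (Theorem~\ref{thm:tradeoff}), of which Theorem~\ref{thm:main} is a special
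  case. It applies equally to linear and semidefinite lifts; see
  Table~\ref{tab:results}.

\item[Long sparse points of a Voronoi cell.]
  Our lattice has dimension \(n = q^{2}\) and contains the incidence vectors
  of the graphs of all polynomials over \(\F_{q}\) of degree at most \(t\).
  We show that its Voronoi cell contains the incidence vector of every graph
  of degree \(4t\), stretched by a factor of order \(\sqrt{q/t}\). The proof
  is a dimension count that handles all lattice vectors at once.

\item[Agreement matrices of low-rate codes.]
  For the reduction we need a base matrix that stays hard when the alphabet
  and the length of a code are much larger than its dimension. We give a
  short and complete proof of such a bound, in which the alphabet size and
  the length enter only through their logarithms.
\end{description}

\begin{table}[ht]
  \centering \small
  \renewcommand{\arraystretch}{1.25}
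  \begin{tabular}{llll}
    Factor & Size & Paradigm & Reference \\ \hline
    \(1\) & at least \(2^{\Omega(n/\log n)}\) & LP & \cite{SSW23} \\
    \(n^{1/4-\varepsilon}\) & at least \(2^{n^{\varepsilon/10}}\) & LP, SDP
      & Theorem~\ref{thm:main} \\
    \(n^{1/4}/\log^{O(1)} n\) & at least \(n^{\Omega(\log n)}\) & LP, SDP
      & Corollary~\ref{cor:polylog} \\
    \(O(\sqrt{n})\) & at most \(O(n)\) & LP, SDP & \cite{John48,BTN01}
  \end{tabular}
  \caption{\label{tab:results}Worst-case size of lifts approximating the
    Voronoi cell of an \(n\)-dimensional lattice.}
\end{table}

\subsection*{Outline}

Section~\ref{sec:preliminaries} collects the facts on lifts, factorizations,
and product spaces that we use. Section~\ref{sec:agreement} establishes the
base hard matrix and does not involve lattices. Section~\ref{sec:lattice}
constructs the lattices and locates points in their Voronoi cells. The two
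parts are combined in Section~\ref{sec:reduction}.

\section{Preliminaries}
\label{sec:preliminaries}

We write \(\SDP^{r}\) for the cone of real positive semidefinite (psd)
\(r \times r\) matrices, and \(A \preceq B\) if \(B - A\) is psd. Logarithms
are to base \(2\).

\subsection{Voronoi cells and lifts}

\begin{definition}[Voronoi cell]
  The \emph{Voronoi cell} of a lattice \(\Lambda \subseteq \R^{n}\) of rank
  \(n\) is
  \[
    \Vor(\Lambda) = \left\{ z \in \R^{n} \,\middle|\,
      \sprod{z}{v} \leq \tfrac{1}{2} \norm{v}^{2}
      \text{ for all } v \in \Lambda \right\}.
  \]
  A convex set \(K\) is a \emph{\(\gamma\)-approximation} of the cell if
  \(\Vor(\Lambda) \subseteq K \subseteq \gamma \Vor(\Lambda)\).
\end{definition}

Inner approximations become outer ones after scaling, so they need no
separate treatment.

\begin{definition}[Semidefinite lift]
  A \emph{semidefinite lift} of size \(r\) of a convex set \(K\) is a
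  representation \(K = \pi(\SDP^{r} \cap \mathcal{L})\) with an affine
  subspace \(\mathcal{L}\) and an affine map \(\pi\). The smallest such
  \(r\) is denoted by \(\sxc(K)\), which is infinite if there is no lift.
\end{definition}

If a convex body is the projection of a polyhedron with \(r\) inequalities,
then placing the slacks on a diagonal gives a semidefinite lift of size
\(r\). It therefore suffices to treat the semidefinite case.

\subsection{Factorizations}

The \emph{psd rank} \(\psdrk M\) of a finite nonnegative matrix \(M\) is the
least \(r\) for which there are \(A(x), B(y) \in \SDP^{r}\) with
\(M(x,y) = \Tr[A(x) B(y)]\) for all \(x, y\). The next two lemmas are
standard, and we recall their short proofs.

\begin{lemma}[\cite{FMPTW15,GPT13}]
  \label{lem:factorization}
  Let \(z_{x}\) be finitely many points of a convex set \(K\), and let
  \(\psi_{y}\) be finitely many affine functions that are nonnegative on
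  \(K\). Then the matrix \(M(x,y) = \psi_{y}(z_{x})\) has
  \(\psdrk M \leq \sxc(K) + 1\).
\end{lemma}
\begin{proof}
Let \(K = \pi(\SDP^{r} \cap \mathcal{L})\). After passing to a face of
\(\SDP^{r}\) we may assume that \(\mathcal{L}\) contains a positive definite
matrix. By conic duality there are \(B_{y} \succeq 0\) and \(c_{y} \geq 0\)
with \(\psi_{y}(\pi(X)) = \Tr[X B_{y}] + c_{y}\) for all
\(X \in \mathcal{L}\). Choose preimages
\(X_{x} \in \SDP^{r} \cap \mathcal{L}\) of the \(z_{x}\). The block diagonal
matrices \(X_{x} \oplus 1\) and \(B_{y} \oplus c_{y}\) factorize \(M\).
\end{proof}

\begin{lemma}[cf.\ \cite{BDP15}]
  \label{lem:rescaling}
  Let \(M\) have psd rank at most \(r\) and entries at most \(\beta > 0\).
  Then \(M(x,y) = r \beta \Tr[A(x) B(y)]\) for some \(r \times r\) matrices
  with \(0 \preceq A(x) \preceq I\) and \(0 \preceq B(y) \preceq I\).
\end{lemma}
\begin{proof}
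Start from any psd factorization and compress it to the sum of the ranges of
the \(B(y)\). After a change of basis, the identity maximizes the
determinant over the convex hull of the \(B(y)\). Differentiating along the
segment from \(I\) to \(B(y)\) gives \(\Tr B(y) \leq r\). Also
\(\Tr A(x) = \Tr[A(x) I]\) is a convex combination of entries of \(M\), and
hence at most \(\beta\). Divide \(A\) by \(\beta\) and \(B\) by \(r\), and
pad with zeros if necessary.
\end{proof}

\subsection{Functions on product spaces}
\label{sec:product}

Let \(\Omega\) be a set of size \(q \geq 2\). Expectations over
\(\Omega^{N}\) are uniform unless another distribution is named. We use the
orthogonal decomposition \(F = \sum_{j} F^{=j}\) of a function on
\(\Omega^{N}\) into \emph{levels}, see \cite[Chapter~8]{ODonnell14}.
Explicitly, \(F^{=j}(x) = \E_{y} Z_{j}(x,y) F(y)\) with the symmetric kernel
\begin{equation}
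  \label{eq:kernel}
  Z_{j}(x,y) = \sum_{\substack{S \subseteq [N] \\ \size{S} = j}}
  \prod_{i \in S} \bigl( q \cdot \mathbf{1}[x_{i} = y_{i}] - 1 \bigr),
  \qquad
  \size{Z_{j}(x,y)} \leq (Nq)^{j}.
\end{equation}
A function has \emph{degree} at most \(d\) if it is a sum of functions of at
most \(d\) coordinates each, or equivalently if its levels above \(d\)
vanish. A distribution on \(\Omega^{N}\) is \emph{\(D\)-wise uniform} if it
gives every function of degree at most \(D\) the same mean as the uniform
distribution does.

For \(0 \leq s \leq 1\) the \emph{noise operator} is
\((T_{s} F)(x) = \E F(x')\). Here \(x'\) keeps each coordinate of \(x\)
independently with probability \(s\), and resamples it uniformly otherwise.
We have \(T_{s} F = \sum_{j} s^{j} F^{=j}\).

All of this applies entrywise to functions whose values are symmetric
\(r \times r\) matrices. For these we put
\[
  \sprod{F}{G} = \E \Tr[F G], \qquad
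  \norm{F}_{2}^{2} = \sprod{F}{F}, \qquad
  \norm{F}_{1} = \E \norm{F(x)}_{\mathrm{tr}}, \qquad
  \norm{F}_{\infty} = \max_{x} \norm{F(x)}_{\mathrm{op}},
\]
using the trace norm and the operator norm. H\"older's inequality gives
\(\size{\sprod{F}{G}} \leq \norm{F}_{1} \norm{G}_{\infty}\) and
\(\norm{F G}_{1} \leq \norm{F}_{2} \norm{G}_{2}\). Relations such as
\(0 \preceq F \preceq I\) are meant pointwise. Being an average, \(T_{s}\)
preserves positive semidefiniteness and the mean, and it does not increase
\(\norm{\cdot}_{1}\).

\section{A base hard matrix: agreement under bounded independence}
\label{sec:agreement}

Let \(\agr(x,y)\) be the number of coordinates in which
\(x, y \in \Omega^{N}\) agree. Throughout this section
\[
  \ell = \lceil \log (2Nq) \rceil .
\]

\begin{theorem}
  \label{thm:agreement}
  Let \(k \geq 1\) be an integer, and let \(\nu_{1}, \nu_{2}\) be
  \(2k^{2}\ell^{4}\)-wise uniform distributions on \(\Omega^{N}\). Let
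  \(\theta \leq 2^{-11} k^{-8} \ell^{-16}\), and suppose that the matrix
  \[
    M(x,y) = \theta - \frac{\agr(x,y)}{N},
    \qquad
    x \in \operatorname{supp} \nu_{1}, \quad
    y \in \operatorname{supp} \nu_{2},
  \]
  is nonnegative. Then \(\psdrk M \geq 2^{k/2}/8\).
\end{theorem}

The psd factors of \(M\) are defined only on the supports of \(\nu_{1}\) and
\(\nu_{2}\). We shall damp their low levels and extend them to all of
\(\Omega^{N}\), in the spirit of pseudo-calibration \cite{BHKKMP19}. The
extensions are almost psd. On the other hand, their inner product is the
value of \(M\) on a slightly correlated pair of words, and this is negative.

\subsection{Smoothing psd functions}

The following lemma and its proof are the basic form of the decomposition of
Kothari and Lin \cite[Section~1.2]{KL26}, stated for an arbitrary alphabet.

\begin{lemma}
  \label{lem:smoothing}
  Let \(P \colon \Omega^{N} \to \SDP^{r}\) satisfy \(P \preceq I\), and let
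  \(m \geq 1\) be an integer. There is a function
  \(H \colon \Omega^{N} \to \SDP^{r}\) of degree at most \(2m^{2}\) with
  \[
    \E \Tr H \leq 2r
    \qquad \text{and} \qquad
    \norm{T_{1/2} P - H}_{1} \leq 4r \cdot 2^{-m}.
  \]
\end{lemma}
\begin{proof}
Write \(T = T_{\sigma}\) for \(\sigma = 2^{-1/m}\), so that
\(T^{m} = T_{1/2}\). Starting from \(P_{0} = P\), define
\[
  Y_{i} = P_{i}^{1/2}, \qquad
  G_{i} = T Y_{i}, \qquad
  P_{i+1} = T P_{i} - G_{i}^{2}.
\]
We claim that \(0 \preceq P_{i} \preceq 4^{-i} I\). Suppose this holds for
\(i\), and let \(x'\) be a noisy copy of \(x\). For every scalar \(c\),
\[
  P_{i+1}(x)
  = \E \bigl( Y_{i}(x') - G_{i}(x) \bigr)^{2}
  = \E \bigl( Y_{i}(x') - cI \bigr)^{2} - \bigl( G_{i}(x) - cI \bigr)^{2}.
\]
The first expression is psd. For \(c = 2^{-i-1}\) the second one is at most
\(4^{-i-1} I\), because \(0 \preceq Y_{i} \preceq 2cI\). This proves the
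claim, and in particular \(\norm{Y_{i}}_{2}^{2} \leq 4^{-i} r\). Unrolling
the recursion gives
\begin{equation}
  \label{eq:unrolled}
  T_{1/2} P = \sum_{i=0}^{m-1} T^{m-1-i} \bigl( G_{i}^{2} \bigr) + P_{m}.
\end{equation}

Let \(H_{i}\) be the part of \(G_{i}\) on the levels up to \(m^{2}\), and
set \(H = \sum_{i=0}^{m-1} T^{m-1-i} (H_{i}^{2})\). Then \(H\) is psd, it
has degree at most \(2m^{2}\), and
\(\E \Tr H = \sum_{i} \norm{H_{i}}_{2}^{2} \leq 2r\). As
\(\sigma^{m^{2}} = 2^{-m}\), we have
\(\norm{G_{i} - H_{i}}_{2} \leq 2^{-m} \norm{Y_{i}}_{2}\), and so
\[
  \norm{G_{i}^{2} - H_{i}^{2}}_{1}
  = \norm{G_{i} (G_{i} - H_{i}) + (G_{i} - H_{i}) H_{i}}_{1}
  \leq 2 \cdot 2^{-m} \cdot 4^{-i} r .
\]
With \eqref{eq:unrolled} this yields
\(\norm{T_{1/2} P - H}_{1} \leq \frac{8}{3} r 2^{-m} + r 4^{-m}
\leq 4r \cdot 2^{-m}\).
\end{proof}

\subsection{Extending a factor to the whole space}

Let \(\nu\) be a distribution on \(\Omega^{N}\), and let \(B\) be a function
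on its support with \(0 \preceq B \preceq I\). Define on all of
\(\Omega^{N}\)
\[
  B_{j}(x) = \E_{y \sim \nu} Z_{j}(x,y) B(y).
\]
The function \(B_{j}\) lies in level \(j\). By \eqref{eq:kernel} it
satisfies \(\norm{B_{j}}_{\infty} \leq (Nq)^{j}\), and for every function
\(F\) on \(\Omega^{N}\)
\begin{equation}
  \label{eq:pairing}
  \sprod{B_{j}}{F} = \E_{y \sim \nu} \Tr \bigl[ B(y) F^{=j}(y) \bigr].
\end{equation}

\begin{lemma}
  \label{lem:extension}
  Let \(k \geq 1\) be an integer, let \(\nu\) be
  \(2k^{2}\ell^{2}\)-wise uniform, and let
  \(0 < \tau \leq 1/(32 k^{4} \ell^{4})\). Let
  \(B \colon \operatorname{supp} \nu \to \SDP^{r}\) satisfy \(B \preceq I\),
  and put \(W = \sum_{j=0}^{k} \tau^{j} B_{j}\). Then the following hold.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item \label{item:test}
    Every function \(P\) on \(\Omega^{N}\) with \(0 \preceq P \preceq I\)
    satisfies \(\sprod{W}{P} \geq -10r \cdot 2^{-k}\).
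  \item \label{item:clip}
    There is a function \(\widetilde{W}\) on \(\Omega^{N}\) with
    \(0 \preceq \widetilde{W} \preceq I\) and
    \(\lVert W - \widetilde{W} \rVert_{1} \leq 20r \cdot 2^{-k}\).
  \end{enumerate}
\end{lemma}
\begin{proof}
Let \(m = k\ell\) and \(\rho = 2\tau\), so that
\(\rho \leq 1/(16 m^{4})\). Apply Lemma~\ref{lem:smoothing} to \(P\) and
\(m\) to obtain \(H\), and put \(c_{j} = \sprod{B_{j}}{H}\). As \(B_{j}\)
lies in level \(j\), we have
\(\sprod{W}{P} = \sum_{j=0}^{k} \rho^{j} \sprod{B_{j}}{T_{1/2} P}\).
Therefore
\begin{equation}
  \label{eq:replace}
  \Bigl| \sprod{W}{P} - \sum_{j=0}^{k} \rho^{j} c_{j} \Bigr|
  \leq 2 (Nq)^{k} \cdot 4r \cdot 2^{-k\ell}
  \leq 8r \cdot 2^{-k}.
\end{equation}

Next we compare the truncated sum with the full one. By \eqref{eq:pairing},
\[
  \varphi(s) := \sum_{j=0}^{2m^{2}} c_{j} s^{j}
  = \E_{y \sim \nu} \Tr \bigl[ B(y) \, (T_{s} H)(y) \bigr].
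\]
For \(0 \leq s \leq 1\) the function \(T_{s} H\) is psd and has degree at
most \(2m^{2}\). Since \(\nu\) is \(2m^{2}\)-wise uniform,
\[
  0 \leq \varphi(s) \leq \E_{y \sim \nu} \Tr (T_{s} H)(y)
  = \E \Tr H \leq 2r .
\]
Markov's inequality states that a real polynomial \(p\) of degree at most
\(d\) satisfies
\(\max_{[0,1]} \size{p'} \leq 2d^{2} \max_{[0,1]} \size{p}\). Applying it
\(j\) times gives \(\size{c_{j}} \leq 2r (8m^{4})^{j}\). Hence
\[
  \sum_{j=0}^{k} \rho^{j} c_{j}
  = \varphi(\rho) - \sum_{j > k} \rho^{j} c_{j}
  \geq - \sum_{j > k} 2r \cdot 2^{-j}
  = -2r \cdot 2^{-k}.
\]
Together with \eqref{eq:replace} this proves \ref{item:test}.

For \ref{item:clip}, let \(P(x)\) be the orthogonal projection onto the
negative eigenspaces of \(W(x)\). By \ref{item:test}, the negative
eigenvalues of \(W\) have total absolute value at most \(10r \cdot 2^{-k}\)
on average. Now replace \(B\) by \(I - B\). This replaces \(W\) by
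\(I - W\), because \(\E_{y \sim \nu} Z_{j}(x,y) = 0\) for
\(1 \leq j \leq k\). So the same bound holds for the total amount by which
the eigenvalues of \(W\) exceed \(1\). We obtain \(\widetilde{W}(x)\) from
\(W(x)\) by moving every eigenvalue to the nearest point of \([0,1]\).
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:agreement}]
Let \(r = \psdrk M\) and \(\tau = 1/(32 k^{4} \ell^{8})\). The hypothesis on
\(\theta\) reads \(\theta \leq \tau^{2}/2\). By Lemma~\ref{lem:rescaling}
there are \(r \times r\) matrices \(0 \preceq A(x), B(y) \preceq I\) with
\begin{equation}
  \label{eq:normalized}
  \frac{r \tau^{2}}{2} \Tr[A(x) B(y)] = M(x,y)
  = \theta - \frac{1}{q} - \frac{Z_{1}(x,y)}{Nq},
\end{equation}
where we used \(Z_{1} = q \agr - N\). Form \(A_{j}\) with respect to
\(\nu_{1}\) and \(B_{j}\) with respect to \(\nu_{2}\), and put
\[
  W_{A} = \sum_{j=0}^{k\ell} \tau^{j} A_{j},
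  \qquad
  W_{B} = \sum_{j=0}^{k} \tau^{j} B_{j}.
\]
Lemma~\ref{lem:extension} applies to \(W_{A}\) with \(k\ell\) in place of
\(k\), and to \(W_{B}\) as stated. We estimate \(\sprod{W_{A}}{W_{B}}\) in
two ways.

First, let \(\widetilde{W}_{A}\) be given by part \ref{item:clip} of the
lemma. We use it as the test function in part \ref{item:test} for \(W_{B}\).
Since \(\norm{W_{B}}_{\infty} \leq 2 (Nq)^{k}\), we get
\begin{equation}
  \label{eq:lower}
  \begin{split}
  \sprod{W_{A}}{W_{B}}
  &\geq \bigl\langle \widetilde{W}_{A}, W_{B} \bigr\rangle
    - \bigl\lVert W_{A} - \widetilde{W}_{A} \bigr\rVert_{1}
      \norm{W_{B}}_{\infty} \\
  &\geq -10r \cdot 2^{-k} - 20r \cdot 2^{-k\ell} \cdot 2 (Nq)^{k}
  \geq -50r \cdot 2^{-k}.
  \end{split}
\end{equation}

Second, by orthogonality of the levels and \eqref{eq:pairing},
\[
  \sprod{W_{A}}{W_{B}}
  = \sum_{j=0}^{k} \tau^{2j} \sprod{A_{j}}{B_{j}}
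  = \sum_{j=0}^{k} \tau^{2j}
    \E_{x \sim \nu_{1}} \E_{y \sim \nu_{2}} Z_{j}(x,y) \Tr[A(x) B(y)].
\]
Substitute \eqref{eq:normalized}. For fixed \(x\) the integrand then has
degree at most \(k+1\) in \(y\), so we may take \(y\) to be uniform. The
terms with \(j \geq 2\) vanish, while \(\E_{y} Z_{1}(x,y) = 0\) and
\(\E_{y} Z_{1}(x,y)^{2} = N(q-1)\). Consequently
\[
  \frac{r \tau^{2}}{2} \sprod{W_{A}}{W_{B}}
  = \theta - \frac{1}{q} - \tau^{2} \Bigl( 1 - \frac{1}{q} \Bigr)
  \leq \theta - \tau^{2}
  \leq - \frac{\tau^{2}}{2}.
\]
Thus \(\sprod{W_{A}}{W_{B}} \leq -1/r\). Comparing with \eqref{eq:lower}
gives \(r^{2} \geq 2^{k}/50\).
\end{proof}

\section{A lattice containing the graphs of low-degree polynomials}
\label{sec:lattice}

Let \(q\) be a prime and \(t \geq 1\) an integer. We index the coordinates
of \(\R^{q^{2}}\) by the points of the plane \(\F_{q}^{2}\). For \(j \geq 0\)
let \(R_{j} \subseteq \F_{q}[X,Y]\) be the span of the monomials
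\(X^{a} Y^{b}\) with \(a + tb \leq j\). Clearly
\(R_{i} R_{j} \subseteq R_{i+j}\).

\begin{definition}
  \label{def:lattice}
  The lattice \(\Lambda_{q,t}\) consists of all \(v \in \Z^{\F_{q}^{2}}\)
  such that
  \begin{equation}
    \label{eq:lattice}
    \sum_{p \in \F_{q}^{2}} v_{p} P(p) = 0 \quad \text{in } \F_{q}
    \qquad \text{for all } P \in R_{q-2}.
  \end{equation}
\end{definition}

The lattice contains \(q \Z^{\F_{q}^{2}}\), so it has rank \(q^{2}\). A basis
can be computed in time polynomial in \(q\) by linear algebra.

For \(f \in \F_{q}[X]\) let \(\Gamma_{f} = \{(a, f(a)) \mid a \in \F_{q}\}\)
be its graph, and let \(u_{f}\) be the incidence vector of \(\Gamma_{f}\).
Identifying a polynomial with its word of values in \(\F_{q}^{q}\), we have
\[
  \norm{u_{f}}^{2} = q,
  \qquad
  \sprod{u_{f}}{u_{g}} = \agr(f,g).
\]

\subsection{Short lattice vectors}

Graphs of low degree supply the valid inequalities for our reduction.

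\begin{lemma}
  \label{lem:short}
  If \(\deg f \leq t\), then \(u_{f} \in \Lambda_{q,t}\).
\end{lemma}
\begin{proof}
For \(P \in R_{q-2}\) the polynomial \(P(X, f(X))\) has degree at most
\(q-2\). The values of such a polynomial sum to zero over \(\F_{q}\).
\end{proof}

\subsection{Long points of the Voronoi cell}

Graphs of somewhat higher degree behave in the opposite way: they carry only
a small fraction of the support of any lattice vector. The proof is an
argument of Cayley--Bacharach type with Hilbert functions, a classical
technique surveyed in \cite{EGH96}.

\begin{lemma}
  \label{lem:support}
  Let \(q \geq 48t\), and let \(g \in \F_{q}[X]\) have degree exactly
  \(4t\). Let \(v \in \Lambda_{q,t}\), and let \(S\) be the set of points
  \(p\) with \(v_{p} \not\equiv 0 \pmod{q}\). Then
  \[
    \size{S \cap \Gamma_{g}} \leq \frac{16t}{q} \size{S}.
  \]
\end{lemma}
\begin{proof}
Put \(U = S \cap \Gamma_{g}\), \(S' = S \setminus U\), and
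\(d = \lceil q/4 \rceil + 4t\). Let \(h(j)\) and \(h'(j)\) be the dimensions
of the spaces of functions obtained by restricting \(R_{j}\) to \(S\) and to
\(S'\), respectively. We make three observations.

\smallskip\noindent
\emph{(a) Every function \(\Gamma_{g} \to \F_{q}\) is the restriction of an
element of \(R_{d}\).}
For \(0 \leq e < q\) write \(e = a + 4tb\) with \(0 \leq a < 4t\). Then
\(a + tb \leq 4t + q/4\), so \(X^{a} Y^{b} \in R_{d}\). This monomial
restricts to \(X^{a} g(X)^{b}\), which has degree exactly \(e\). Polynomials
of the degrees \(0, \dots, q-1\) span all functions on \(\F_{q}\).

\smallskip\noindent
\emph{(b) If \(0 \leq j \leq q-2-d\), then \(h(j) = h'(j)\).}
Let \(P \in R_{j}\) vanish on \(S'\). For every \(Q \in R_{d}\) we have
\(PQ \in R_{q-2}\), so \eqref{eq:lattice} gives
\(\sum_{p \in U} v_{p} P(p) Q(p) = 0\). By (a) the values of \(Q\) on \(U\)
are arbitrary. As \(v_{p} \neq 0\) in \(\F_{q}\) for \(p \in U\), the
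polynomial \(P\) vanishes on \(U\) as well.

\smallskip\noindent
\emph{(c) If \(j \geq d\), then \(h(j) \geq \size{U} + h'(j-4t)\).}
By (a), the restriction map from \(R_{j}|_{S}\) to the functions on \(U\) is
surjective. The polynomial \(Y - g(X)\) lies in \(R_{4t}\), vanishes on
\(U\), and has no zero on \(S'\). So the kernel of the restriction map
contains \(\bigl( (Y - g(X)) R_{j-4t} \bigr)|_{S}\), and this space has
dimension \(h'(j-4t)\).

\smallskip
By (b) and (c), we have \(h(j) \geq \size{U} + h(j-4t)\) whenever
\(d \leq j \leq q-2-d\). We apply this to \(j = d, d+4t, d+8t, \dots\) for as
long as \(j\) stays in that range. The number of steps is at least
\[
  \frac{q-2-2d}{4t} \geq \frac{q/2 - 12t}{4t} \geq \frac{q}{16t}.
\]
Since \(0 \leq h(j) \leq \size{S}\) for all \(j\), we conclude that
\(\size{S} \geq \size{U} \cdot q/(16t)\).
\end{proof}

\begin{lemma}
  \label{lem:long}
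  Let \(q \geq 48t\), and let \(g \in \F_{q}[X]\) have degree exactly
  \(4t\). Then
  \[
    z_{g} := \frac{1}{10} \sqrt{\frac{q}{t}} \; u_{g}
    \in \Vor(\Lambda_{q,t}).
  \]
\end{lemma}
\begin{proof}
Let \(v \in \Lambda_{q,t}\), and let \(S\) be as in Lemma~\ref{lem:support}.
As \(v\) is integral, \(\size{S} \leq \norm{v}^{2}\). The Cauchy--Schwarz
inequality and Lemma~\ref{lem:support} give
\[
  \sum_{p \in \Gamma_{g} \cap S} v_{p}
  \leq \sqrt{\size{S \cap \Gamma_{g}}} \, \norm{v}
  \leq 4 \sqrt{\frac{t}{q}} \, \norm{v}^{2}.
\]
Outside \(S\) the entries of \(v\) are multiples of \(q\), so there
\(v_{p} \leq v_{p}^{2}/q\). Altogether
\[
  \sprod{u_{g}}{v}
  \leq \Bigl( 4 \sqrt{\frac{t}{q}} + \frac{1}{q} \Bigr) \norm{v}^{2}
  \leq 5 \sqrt{\frac{t}{q}} \, \norm{v}^{2}.
\]
Hence \(\sprod{z_{g}}{v} \leq \norm{v}^{2}/2\), as required.
\end{proof}

\section{LP and SDP hardness of approximating Voronoi cells}
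\label{sec:reduction}

We now map the rows of the agreement matrix to points of the Voronoi cell,
and its columns to lattice vectors.

\begin{theorem}
  \label{thm:tradeoff}
  Let \(q\) be a prime, let \(k \geq 1\) be an integer, and put
  \(\ell = \lceil \log (2q^{2}) \rceil\) and \(t = 2k^{2}\ell^{4}\). Suppose
  that
  \begin{equation}
    \label{eq:gamma}
    1 \leq \gamma \leq \frac{\sqrt{q}}{2^{14} k^{9} \ell^{18}}.
  \end{equation}
  Then every \(\gamma\)-approximation \(K\) of the Voronoi cell of the
  \(q^{2}\)-dimensional lattice \(\Lambda_{q,t}\) satisfies
  \[
    \sxc(K) \geq \frac{2^{k/2}}{8} - 1.
  \]
\end{theorem}
\begin{proof}
Condition \eqref{eq:gamma} implies \(q \geq 48t\). Let \(\mathcal{C}\) be the
set of polynomials over \(\F_{q}\) of degree at most \(t\), and let
\(\mathcal{C}' = X^{4t} + \mathcal{C}\). By interpolation, the uniform
distributions on \(\mathcal{C}\) and on \(\mathcal{C}'\) give \(t\)-wise
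uniform words in \(\F_{q}^{q}\).

For \(g \in \mathcal{C}'\), Lemma~\ref{lem:long} shows that
\(z_{g} \in \Vor(\Lambda_{q,t}) \subseteq K\). For \(f \in \mathcal{C}\),
Lemma~\ref{lem:short} shows that the affine function
\[
  \psi_{f}(z) = \frac{\gamma q}{2} - \sprod{z}{u_{f}}
\]
is nonnegative on \(\gamma \Vor(\Lambda_{q,t})\), and hence on \(K\). These
points and functions satisfy
\begin{equation}
  \label{eq:reduction}
  \psi_{f}(z_{g})
  = \frac{q}{10} \sqrt{\frac{q}{t}}
    \left( \theta - \frac{\agr(g,f)}{q} \right),
  \qquad
  \theta = 5 \gamma \sqrt{\frac{t}{q}}.
\end{equation}
So the matrix \(M(g,f) = \theta - \agr(g,f)/q\) is nonnegative, and by
Lemma~\ref{lem:factorization} its psd rank is at most \(\sxc(K) + 1\). By
\eqref{eq:gamma},
\[
  \theta
  \leq \frac{5 \sqrt{2} \, k \ell^{2}}{2^{14} k^{9} \ell^{18}}
  \leq 2^{-11} k^{-8} \ell^{-16}.
\]
Theorem~\ref{thm:agreement} with \(\Omega = \F_{q}\) and \(N = q\) now gives
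\(\psdrk M \geq 2^{k/2}/8\).
\end{proof}

It remains to choose the parameters and to pass to arbitrary dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Bertrand's postulate there is a prime \(q\) with
\(\sqrt{n}/4 \leq q \leq \sqrt{n}\). Let
\(k = \lceil 3 n^{\varepsilon/10} \rceil\), define \(\ell\) and \(t\) as in
Theorem~\ref{thm:tradeoff}, and take the orthogonal sum
\(\Lambda = \Lambda_{q,t} \oplus \Z^{n-q^{2}}\). Its Voronoi cell is the
product of \(\Vor(\Lambda_{q,t})\) with a cube. Projecting a
\(\gamma\)-approximation \(K\) of \(\Vor(\Lambda)\) to the first \(q^{2}\)
coordinates thus gives a \(\gamma\)-approximation of
\(\Vor(\Lambda_{q,t})\), and projection does not increase \(\sxc\).

We have \(\sqrt{q} \geq n^{1/4}/2\) and
\(k^{9} \ell^{18} = O(n^{9\varepsilon/10} \log^{18} n)\). Therefore
\(\gamma = n^{1/4-\varepsilon}\) satisfies \eqref{eq:gamma} for large \(n\),
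and Theorem~\ref{thm:tradeoff} yields
\(\sxc(K) \geq 2^{k/2}/8 - 1 \geq 2^{n^{\varepsilon/10}}\).
\end{proof}

The same argument with \(k = \ell^{2}\) shows that polynomial-size programs
cannot reach \(n^{1/4}\) divided by a polylogarithmic factor.

\begin{corollary}
  \label{cor:polylog}
  There is a constant \(c > 0\) such that for all large \(n\) some explicit
  lattice of rank \(n\) has the following property. Every
  \((c \, n^{1/4} / \log^{36} n)\)-approximation \(K\) of its Voronoi cell
  satisfies \(\sxc(K) \geq n^{\Omega(\log n)}\).
\end{corollary}

\begin{remark}[The polar body]
  The bounds also hold for the polar body
  \(\Vor(\Lambda)^{\circ}\), which is the convex hull of the vectors
  \(2v/\norm{v}^{2}\) for \(0 \neq v \in \Lambda\). A set between
  \(\Vor(\Lambda_{q,t})^{\circ}\) and \(\gamma \Vor(\Lambda_{q,t})^{\circ}\)
  contains the points \(2u_{f}/q\) and satisfies the inequalities
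  \(\sprod{z_{g}}{\cdot} \leq \gamma\). The resulting matrix is a positive
  multiple of the transpose of \eqref{eq:reduction}.
\end{remark}

We leave open whether there are lattices for which small programs cannot
beat the factor \(n^{1/2-\varepsilon}\), or whether every Voronoi cell has a
polynomial-size approximation that improves on the ellipsoid by a power of
\(n\).

\end{document}
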